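\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Cotorsion pairs generated by a set]
{On cotorsion pairs generated by a set in exact categories and their relation to large cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[theor]{Setup}
\theoremstyle{remark}
\newtheorem{rem}[theor]{Remark}
\newtheorem{exem}[theor]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Filt}[1]{\hbox{\rm Filt-}{#1}}
\newcommand{\ICells}{\mathcal{I}\hbox{\rm-Cells}}
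\newcommand{\Qco}[1]{\mathfrak{Qco}({#1})}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\clS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbX}{\mathbb{X}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\la}{\longrightarrow}

\begin{document}

\begin{abstract}
We show that the approximation theorem of Saor\'\i n and \v{S}\v{t}ov\'\i\v{c}ek extends to every set of objects and every exact structure on a locally presentable additive category. No homological set of inflations and no exactness of transfinite compositions is needed. We then remove the hypothesis that the left hand class of the cotorsion pair is generating. That class is precovering whenever the category has a generator. Its deconstructibility, for all sets of objects in all Grothendieck categories, is equivalent to the existence of a proper class of almost strongly compact cardinals. For one explicit set of quasi-coherent sheaves on a smooth threefold, it is equivalent to the existence of an $\aleph_1$-strongly compact cardinal.
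\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

By a theorem of Eklof and Trlifaj~\cite{ET}, each set $\clS$ of modules generates a complete cotorsion pair $(\F,\T)$, and the class $\F$ can be described by filtrations. Saor\'\i n and \v{S}\v{t}ov\'\i\v{c}ek \cite[Theorem 2.13]{SS} carried this over to exact categories. Besides smallness of objects, they needed three hypotheses:
\begin{enumerate}
\item[(a)] Transfinite compositions of inflations are inflations.
\item[(b)] The objects of $\clS$ are the cokernels of a homological \emph{set} of inflations. Such sets are obtained from a generator or from enough projectives.
\item[(c)] For the statements about $\F$, a generating condition holds: on $\F$ to get precovers, and on the $\clS$-filtered objects to describe $\F$.
\end{enumerate}
Later work has relaxed the first two in particular situations. Positselski and Rosick\'y \cite[\S\S3--4]{PR} dispensed with (a) for locally presentable abelian categories with the abelian exact structure, where (b) is automatic. Li~\cite{Li} weakened (a) as well, and allowed homological classes, provided that their domains are uniformly small and a solution set condition holds. The account in~\cite{St2} assumes (a) and a generator. To our knowledge, the structure of $\F$ in the absence of (c) has not been determined even for Grothendieck categories. In this paper we deal with all three hypotheses.

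After the preliminaries, we prove in Section~\ref{sec:approx} an extension of \cite[Theorem 2.13]{SS}, namely Theorem~\ref{thm:main}. For an \emph{arbitrary} exact structure on a locally presentable additive category and an \emph{arbitrary} set $\clS$, it gives the following in ZFC:
\begin{enumerate}
\item The $\clS$-filtered objects form a precovering class, and $\T$ is preenveloping.
\item $(\F,\T)$ is complete if and only if $\F$ is generating and $\T$ is cogenerating.
\item If the exact category has a generator, in $\F$ or not, then $\F$ is precovering.
\end{enumerate}

One would like to add that $\F$ is always built from a set by transfinite extensions and summands. Sections~\ref{sec:left} and~\ref{sec:examples} determine the exact strength of this statement. We show:
\begin{itemize}
\item in Theorem~\ref{thm:equiv}, that it holds for all Grothendieck categories if and only if there is a proper class of almost strongly compact cardinals;
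\item in Theorem~\ref{thm:sheaves}, that a single instance of it, for quasi-coherent sheaves on the blow-up of $\mathbb{A}^3_\bbC$ along a line, holds if and only if there is an $\aleph_1$-strongly compact cardinal. In particular, it fails under $V=L$.
\end{itemize}

Several ideas come from elsewhere. Our factorization result is a variant, for accessible exact categories, of H\'ebert's small object argument for proper classes \cite{He,AHS}; see Remark~\ref{rem:hebert}. The use of ultraproducts in Section~\ref{sec:left} follows work on images of accessible functors \cite{MP,BR}. The examples in Section~\ref{sec:examples} are modelled on the class of abelian groups $M$ with $\Hom(M,\bbZ)=0$, which was related to compact cardinals in \cite{EA,BM}. Cox, Poveda and Trlifaj~\cite{CPT} proved that this class is deconstructible if and only if there is an $\aleph_1$-strongly compact cardinal. It is not the left hand class of a cotorsion pair, and by~\cite{ET} no module category can serve for our examples.

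\section{Preliminaries}
\label{sec:prelim}

\subsection{Cell complexes and cotorsion pairs}

We refer to~\cite{Bu} for exact categories and follow the terminology of~\cite{SS}. We often use the \textbf{obscure axiom} \cite[Proposition 2.16]{Bu} and its dual: if $gf$ is an inflation and $f$ has a cokernel, then $f$ is an inflation.

A \textbf{sequence of inflations} is a direct system $(X_\alpha)_{\alpha<\sigma}$ indexed by an ordinal, continuous at limit ordinals, in which each $X_\alpha\to X_{\alpha+1}$ is an inflation. Its \textbf{composition} is the morphism $X_0\to\colim X_\alpha$.

\begin{setup}\label{setup}
$\C$ is an exact category in which each sequence of inflations has a colimit.
\end{setup}

Such a category has coproducts, as these are colimits of sequences of split inflations. In~\cite{SS} two further conditions are imposed. Axiom (Ax1) asks that the compositions be inflations. Axiom (Ax2) asks that each object $A$ be \textbf{small}: for some regular cardinal $\kappa$, the functor $\Hom_\C(A,-)$ preserves colimits of sequences of inflations whose length has cofinality at least $\kappa$. We assume neither.

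For a class $\clS$ of objects, $\clS^{\perp_1}$ and ${}^{\perp_1}\clS$ denote its orthogonal classes with respect to $\Ext^1_\C$. Throughout the paper we write
\[
\T=\clS^{\perp_1}\qquad\text{and}\qquad\F={}^{\perp_1}\T
\]
for the \textbf{cotorsion pair generated by} $\clS$. It is \textbf{complete} if each $M$ admits conflations $0\to T\to F\to M\to0$ and $0\to M\to T'\to F'\to0$ with $T,T'\in\T$ and $F,F'\in\F$. A class is \textbf{precovering} if each object $M$ receives a morphism from the class through which all morphisms from the class to $M$ factor; \textbf{preenveloping} is the dual notion. A class is \textbf{generating} if each object admits a deflation from a coproduct of its members, and $G$ is a \textbf{generator} if $\{G\}$ is generating. We call $\T$ \textbf{cogenerating} if each object admits an inflation into an object of~$\T$.

Let $\I$ be a class of inflations, and let $\Coker(\I)$ be the class of their cokernels. A \textbf{relative $\I$-cell complex} is the composition of a sequence of pushouts of members of $\I$. The class $\ICells$ consists of those $X$ for which $0\to X$ is one. A morphism is \textbf{$\I$-injective} if it has the right lifting property with respect to $\I$. The class $\I$ is \textbf{homological} if $T\to0$ is $\I$-injective exactly when $T\in\Coker(\I)^{\perp_1}$.

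An \textbf{$\clS$-inflation} is an inflation whose cokernel is isomorphic to an object of $\clS$. When $\I$ consists of all $\clS$-inflations, $\ICells$ is the class $\Filt\clS$ of \textbf{$\clS$-filtered} objects. A class of the form $\Filt\clS$ for a set $\clS$ is \textbf{deconstructible}. If $\clS=\Coker(\I)$ and each $\clS$-inflation is a pushout of a member of $\I$, then $\I$ is homological and $\ICells=\Filt\clS$. The following facts are standard.

\begin{lemma}\label{lem:basic}
Let $\C$ be as in Setup~\ref{setup}, let $\I$ be a class of inflations and put $\clS=\Coker(\I)$.
\begin{enumerate}
\item Relative $\I$-cell complexes have the left lifting property with respect to $\I$-injective morphisms. Their pushouts, transfinite compositions and coproducts exist and are relative $\I$-cell complexes.
\item A deflation with kernel in $\T$ is $\I$-injective.
\item $\F$ is closed under coproducts and summands. If $F_0\in\F$ and $F_0\to F$ is a relative $\I$-cell complex, then $F\in\F$.
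\end{enumerate}
\end{lemma}

\begin{proof}
(1) These are the usual transfinite inductions, with Setup~\ref{setup} providing the colimits; see \cite[\S2]{Li}. A coproduct of morphisms is a transfinite composition of pushouts of them.

(2) Let $p$ be a deflation with kernel $T\in\T$, let $i\colon A\to B$ be in $\I$, and suppose $pu=vi$. Since $\Ext^1_\C(B,T)\to\Ext^1_\C(A,T)$ is injective, the pullback of $p$ along $v$ splits. So $v=pw$ for some $w$. The morphism $u-wi$ factors through $T$ and therefore extends to a morphism $B\to T$. Adding this extension to $w$ gives the lift.

(3) An object $F$ lies in $\F$ if and only if each morphism from $F$ lifts along each deflation with kernel in $\T$. The claims follow from this, (1) and (2).
\end{proof}

\subsection{Accessible categories and filters}

Let $\lambda$ be a regular cardinal. An object $A$ is \textbf{$\lambda$-presentable} if $\Hom(A,-)$ preserves $\lambda$-directed colimits. A category is \textbf{$\lambda$-accessible} if it has $\lambda$-directed colimits and each object is such a colimit of members of a fixed set of $\lambda$-presentable objects. If it is also cocomplete, it is \textbf{locally $\lambda$-presentable}; see~\cite{AR}. For an exact category, these adjectives refer only to the underlying category. Grothendieck categories are locally presentable, and we give them the abelian exact structure unless we say otherwise.

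All filters are proper. A filter is \textbf{$\kappa$-complete} if it is closed under intersections of fewer than $\kappa$ members. For uncountable $\delta$, a cardinal $\kappa$ is \textbf{$\delta$-strongly compact} if each $\kappa$-complete filter extends to a $\delta$-complete ultrafilter. All larger cardinals then have the same property. A cardinal is \textbf{almost strongly compact} if it is $\delta$-strongly compact for all smaller $\delta$. By \cite[Proposition 2.4]{BR}, there is a proper class of almost strongly compact cardinals if and only if a $\delta$-strongly compact cardinal exists for each $\delta$. We use only the latter form.

Given a filter $\fU$ on a set $I$ and objects $X_i$ of a locally presentable category, the \textbf{reduced product} is
\[
\textstyle\prod_\fU X_i=\colim_{J\in\fU}\prod_{i\in J}X_i .
\]
This colimit is $\kappa$-directed if $\fU$ is $\kappa$-complete. If all $X_i$ equal $Y$, we write $Y^I/\fU$. For an abelian group $Y$ and $Z\subseteq I$, we view $Y^Z$ as a subgroup of $Y^I$. Partitions may have empty parts.

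\begin{lemma}\label{lem:ultra}
Let $\mu$ be an infinite cardinal and let $h\colon Y^I\to L$ be a non-zero homomorphism of abelian groups which factors through $Y^I/\fU$. Suppose that for each partition of $I$ into $\mu$ parts, $h(Y^Z)=0$ for some union $Z$ of all but finitely many parts. Then $\fU$ extends to a $\mu^+$-complete ultrafilter.
\end{lemma}

\begin{proof}
The sets $J$ with $h(Y^{I\setminus J})=0$ form a filter containing $\fU$. Extend it to an ultrafilter. For each partition into $\mu$ parts, this ultrafilter contains a finite union of parts, hence one part. So it is $\mu^+$-complete.
\end{proof}

\section{Constructing approximations without a homological set}
\label{sec:approx}

The class of all $\clS$-inflations is always homological, but it is a proper class and its domains have unbounded size. We therefore attach cells one at a time, and only when they solve a lifting problem which is still unsolved. The task is to show that this process stops.

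Let $\C$ be a $\lambda$-accessible additive category and $\A$ a small full subcategory representing its $\lambda$-presentable objects. Put $\hat X=\Hom_\C(-,X)|_\A$. The functor $X\mapsto\hat X$ from $\C$ to the category of right $\A$-modules is fully faithful and preserves kernels and $\lambda$-directed colimits \cite[1.26 and 2.8]{AR}. For an $\A$-module $N$ put $\|N\|=\sum_{A\in\A}|N(A)|$, and let $|\A|$ be the number of morphisms in $\A$.

\begin{lemma}\label{lem:size}
Let $\nu\ge|\A|$ be an infinite cardinal with $\nu^\lambda=\nu$. Then $X\in\C$ is $\nu^+$-presentable if and only if $\|\hat X\|\le\nu$.
\end{lemma}

\begin{proof}
If $\|\hat X\|\le\nu$, then the module $\hat X$ is $\nu^+$-presentable, and hence so is $X$. Conversely, write $X=\colim_{j\in J}A_j$ with $J$ $\lambda$-directed and $A_j\in\A$. Since $\nu^\lambda=\nu$, each subset of $J$ of cardinality at most $\nu$ lies in a $\lambda$-directed subset $J'$ of cardinality at most $\nu$. Thus $X$ is the $\nu^+$-directed colimit of the objects $X_{J'}=\colim_{j\in J'}A_j$, which satisfy $\|\hat X_{J'}\|\le\nu$. If $X$ is $\nu^+$-presentable, it is a retract of one of them.
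\end{proof}

\begin{lemma}\label{lem:stop}
Let $\C$ be an accessible exact category, $\clS$ a set of objects and $X_0,M\in\C$. There is a cardinal $\theta$ with the following property. For each sequence $(X_\alpha)_{\alpha<\theta}$ of $\clS$-inflations starting at $X_0$ and each compatible family $p_\alpha\colon X_\alpha\to M$, some $X_\alpha\to X_{\alpha+1}$ has a retraction $r$ with $p_\alpha r=p_{\alpha+1}$.
\end{lemma}

\begin{proof}
Keep the notation above. Choose an uncountable regular $\rho\ge\lambda$ which exceeds $|\A|$ and all $\|\hat S\|$ with $S\in\clS$. Choose an infinite $\nu\ge\|\hat X_0\|+\|\hat M\|$ with $\nu^\rho=\nu$, and put $\theta=\nu^+$.

By induction, $\|\hat X_\alpha\|\le\nu$ for all $\alpha<\theta$. At successor steps we use the exact sequences
\[
0\la\hat X_\alpha\la\hat X_{\alpha+1}\la\hat S_\alpha,\qquad S_\alpha\in\clS.
\]
At limit steps we use Lemma~\ref{lem:size}, since a colimit of a chain of at most $\nu$ objects which are $\nu^+$-presentable is again $\nu^+$-presentable \cite[1.16]{AR}.

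The same sequences provide submodules $B_\alpha\subseteq\hat X_{\alpha+1}$ with $\|B_\alpha\|<\rho$ and $\hat X_\alpha+B_\alpha=\hat X_{\alpha+1}$. Put $C_\alpha=\hat X_\alpha\cap B_\alpha$, so that $\hat X_{\alpha+1}$ is the pushout of $\hat X_\alpha\leftarrow C_\alpha\to B_\alpha$. If $\alpha$ has cofinality $\rho$, then $\hat X_\alpha=\colim_{\beta<\alpha}\hat X_\beta$. As $C_\alpha$ is $\rho$-presentable, its inclusion into $\hat X_\alpha$ lifts to a morphism $c_\alpha\colon C_\alpha\to\hat X_{\beta(\alpha)}$ with $\beta(\alpha)<\alpha$.

The ordinals of cofinality $\rho$ are stationary in $\theta$. By Fodor's lemma \cite[Theorem 8.7]{Je}, $\beta(\alpha)$ takes a single value $\beta$ for $\theta$ many $\alpha$. For these $\alpha$, consider the data
\[
C_\alpha\subseteq B_\alpha,\qquad c_\alpha\colon C_\alpha\la\hat X_\beta,\qquad \hat p_{\alpha+1}|_{B_\alpha}\colon B_\alpha\la\hat M .
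\]
They fall into at most $2^\rho\cdot\nu^\rho=\nu$ isomorphism classes. Hence there are $\gamma<\alpha$ and an isomorphism $\varphi\colon B_\alpha\to B_\gamma$ which identifies the data for $\alpha$ with those for $\gamma$. The composite
\[
B_\alpha\overset{\varphi}\la B_\gamma\subseteq\hat X_{\gamma+1}\la\hat X_\alpha
\]
commutes with the morphisms to $\hat M$. It restricts to the inclusion on $C_\alpha$, because $c_\gamma\varphi=c_\alpha$. Together with the identity of $\hat X_\alpha$, it defines a retraction $\hat X_{\alpha+1}\to\hat X_\alpha$ over $\hat M$. This retraction comes from $\C$ by full faithfulness.
\end{proof}

\begin{prop}\label{prop:factor}
Let $\C$ be as in Setup~\ref{setup} and let $\I$ be a class of inflations. Assume one of the following:
\begin{enumerate}
\item[(A)] $\C$ is accessible and $\Coker(\I)$ has only a set of isomorphism classes;
\item[(B)] $\I$ is a set and the domains of its members are small.
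\end{enumerate}
Then each morphism $p_0\colon X_0\to M$ is a relative $\I$-cell complex followed by an $\I$-injective morphism.
\end{prop}

\begin{proof}
Assume (A). We construct $p_\alpha\colon X_\alpha\to M$ recursively, taking colimits at limit ordinals and stopping as soon as $p_\alpha$ is $\I$-injective. If it is not, choose a commutative square from some $i\colon A\to B$ in $\I$ to $p_\alpha$ which has no lift. Let $X_{\alpha+1}$ be the pushout of $X_\alpha\leftarrow A\to B$, and let $p_{\alpha+1}$ be the induced morphism. A retraction $X_{\alpha+1}\to X_\alpha$ over $M$ would give a lift in the chosen square. So by Lemma~\ref{lem:stop}, the construction stops before stage $\theta$.

Case (B) is Quillen's argument \cite[Theorem 2.1.14]{Ho}. We may assume $\I\ne\emptyset$. Let the regular cardinal $\kappa$ witness the smallness of all the domains. In each of $\kappa$ rounds, well-order the squares from members of $\I$ to the current morphism to $M$, and form the corresponding pushouts successively. The result is one sequence of inflations whose length has cofinality $\kappa$. So each lifting problem for its colimit arises, and is solved, in one of the rounds.
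\end{proof}

\begin{rem}\label{rem:hebert}
H\'ebert \cite[Theorem 1.6]{He} proved the small object argument in locally presentable categories for any class of morphisms $A\to B$ which are $\lambda$-presentable as objects under $A$, for a fixed $\lambda$; see also~\cite{AHS}. Monomorphisms with $\lambda$-presentable cokernel in a locally $\lambda$-presentable abelian category are of this kind by \cite[Lemma 3.4]{PR}. Case (A) rests on the same principle. We have given a direct proof because $\C$ need not be cocomplete.
\end{rem}

The next lemma is Salce's pushout argument~\cite{Sal}. Note that the morphism along which we push out need not be an inflation.

\begin{lemma}\label{lem:salce}
In Proposition~\ref{prop:factor}, let $\I$ be homological and put $\clS=\Coker(\I)$. Then each deflation $q\colon P\to M$ factors as $P\overset{e}\to E\overset{r}\to M$, where $e$ is a relative $\I$-cell complex and $r$ is a deflation with kernel in $\T$. If $M\in\F$, then $r$ has a section.
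\end{lemma}

\begin{proof}
Factoring $\Ker q\to0$, we get a relative $\I$-cell complex $j\colon\Ker q\to T$ with $T\in\T$. Push out the conflation $0\to\Ker q\to P\to M\to0$ along $j$. We obtain a conflation $0\to T\to E\to M\to0$, and $P\to E$ is a pushout of $j$.
\end{proof}

We can now prove the main result of the section. Case (B) contains \cite[Theorem 2.13]{SS} and, apart from assertion (6), is close to the main theorem of~\cite{Li}. Case (A) is the one which makes homological sets unnecessary.

\begin{theor}\label{thm:main}
Let $\C$ be an exact category in which sequences of inflations have colimits. Let $\I$ be a homological class of inflations satisfying \emph{(A)} or \emph{(B)} of Proposition~\ref{prop:factor}, and let $(\F,\T)$ be the cotorsion pair generated by $\clS=\Coker(\I)$.
\begin{enumerate}
\item $\ICells$ is precovering, and $\clS\subseteq\ICells\subseteq\Filt\clS\subseteq\F$.
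\item Each $M$ has a $\T$-preenvelope $j\colon M\to T$ with $\Coker j\in\ICells$. It is an inflation if and only if $M$ admits some inflation into an object of $\T$. Under \emph{(Ax1)} this is always the case.
\item There is a conflation $0\to T\to F\to M\to0$ with $T\in\T$ and $F\in\F$ if and only if $M$ admits a deflation from an object of $\F$.
\item $(\F,\T)$ is complete if and only if $\F$ is generating and $\T$ is cogenerating.
\item If $\Filt\clS$ is generating, then $\F$ consists of the summands of $\clS$-filtered objects.
\item If $\C$ has a generator, then $\F$ is precovering.
\end{enumerate}
\end{theor}

\begin{proof}
We use Lemma~\ref{lem:basic} freely.

(1) Factor $0\to M$ as $0\to X\to M$ by Proposition~\ref{prop:factor}. The lifting property shows that $X\to M$ is an $\ICells$-precover. The first two inclusions hold because $0\to\Coker i$ is a pushout of $i$ and pushouts preserve cokernels. The last one is Lemma~\ref{lem:basic}(3) for the class of all $\clS$-inflations.

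(2) Factoring $M\to0$ gives a relative $\I$-cell complex $j\colon M\to T$ with $T\in\T$. It is a $\T$-preenvelope by the lifting property. Its pushout along $M\to0$ provides a cokernel in $\ICells$. Any inflation from $M$ into an object of $\T$ factors through $j$, and then $j$ is an inflation by the obscure axiom. Under (Ax1) all relative $\I$-cell complexes are inflations.

(3) If $P\in\F$ in Lemma~\ref{lem:salce}, then $E\in\F$. The converse is trivial.

(4) This follows from (2) and (3), as $\F$ is closed under coproducts.

(5) Given $M\in\F$, apply Lemma~\ref{lem:salce} to a deflation $P\to M$ with $P\in\Filt\clS$. Then $E\in\Filt\clS$ and $M$ is a summand of $E$. The converse follows from (1).

(6) Let $G$ be a generator and $X\in\C$. For each morphism $g\colon G\to X$ which factors through an object of $\F$, choose one such factorization $G\to F_g\to X$. By Proposition~\ref{prop:factor}, the induced morphism $\coprod_gF_g\to X$ factors as
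\[
\textstyle\coprod_gF_g\la F\overset{p}\la X,
\]
where $F\in\F$ and $p$ is $\I$-injective. We claim that $p$ is an $\F$-precover.

Let $f\colon M\to X$ with $M\in\F$, and choose a deflation $q\colon P\to M$ where $P$ is a coproduct of copies of $G$. Each component of $fq$ is one of the morphisms $g$, so $fq=pu$ for some $u\colon P\to F$. Write $q=re$ as in Lemma~\ref{lem:salce}, and let $s$ be a section of $r$. Since $pu=(fr)e$, the lifting property gives $h\colon E\to F$ with $ph=fr$. Then $phs=f$.
\end{proof}

Taking for $\I$ the class of all $\clS$-inflations, we obtain the form stated in the introduction.

\begin{cor}\label{cor:main}
Let $\C$ be a locally presentable additive category with any exact structure or, more generally, an accessible exact category as in Setup~\ref{setup}. Let $\clS$ be any set of objects. Then $\Filt\clS$ is precovering, $\clS^{\perp_1}$ is preenveloping, and all assertions of Theorem~\ref{thm:main} hold with $\ICells=\Filt\clS$. \qed
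\end{cor}

We finish the section with three examples concerning the hypotheses.

\begin{exem}
Homological sets can fail to exist in the situation of Corollary~\ref{cor:main}, even under (Ax1). Assume that there is no $\aleph_1$-strongly compact cardinal. Take as conflations those short exact sequences of abelian groups which remain exact under $\Hom(-,\bbZ)$, and let $\clS=\{\bbZ/2\bbZ\}$. The extension given by $x+2X\in X/2X=\Ext^1_\bbZ(\bbZ/2\bbZ,X)$ is a conflation if and only if $f(x)$ is even for all $f\colon X\to\bbZ$. Hence all powers $\bbZ^J$ lie in $\T$.

Given a regular $\kappa$, let $\fU$ be a $\kappa$-complete filter on a set $I$ which lies in no $\aleph_1$-complete ultrafilter. Each homomorphism $\prod_{n<\omega}\bbZ^{I_n}\to\bbZ$ vanishes on $\prod_{n\ge m}\bbZ^{I_n}$ for some $m$ \cite[Theorem 94.4]{Fu}. So Lemma~\ref{lem:ultra} gives $\Hom(\bbZ^I/\fU,\bbZ)=0$. Since $\bbZ^I/\fU$ is not $2$-divisible, it is not in $\T$. Thus there is no $\kappa$ for which $\T$ is closed under $\kappa$-directed colimits, and $\T$ cannot be defined by injectivity with respect to a set of morphisms.
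\end{exem}

\begin{exem}
Accessibility cannot be replaced in Corollary~\ref{cor:main} by (Ax1) and (Ax2), even if all Ext groups are sets. Let $k$ be a field and consider the exact functor $HV=(V^{(\omega)})^{**}$ on vector spaces. Let $\C$ be the category of pairs $(V,\gamma\colon V\to HV)$. Kernels and colimits are computed on the underlying spaces, so $\C$ is abelian and satisfies (Ax1) and (Ax2).

Put $S=(k,0)$. An extension of $S$ by $(V,\gamma)$ is determined by the value in $HV$ of its structure map on a lift of $1\in k$. Hence $\Ext^1_\C(S,(V,\gamma))=\Coker\gamma$. As $\dim HV>\dim V$ for $V\neq0$, we get $\{S\}^{\perp_1}=0$. So the last assertion of Theorem~\ref{thm:main}(2) fails.
\end{exem}

\begin{exem}
The generator in Theorem~\ref{thm:main}(6) cannot be omitted in ZFC. Take as conflations those short exact sequences of abelian groups which remain exact under $\Hom(W,-)$ for all $W$ with $\Ext^1_\bbZ(W,\bbZ)=0$, that is, for all Whitehead groups. All extensions with kernel $\bbZ$ are conflations. So for $\clS=\emptyset$, the class $\F$ consists exactly of the Whitehead groups. Eklof and Shelah~\cite{ES} proved it consistent that this class is not precovering.
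\end{exem}

\section{Structure of the left hand class}
\label{sec:left}

It remains to remove the generating hypothesis from Theorem~\ref{thm:main}(5). We allow $\clS$ to be enlarged to another set inside $\F$, just as one adds the ring itself in a module category. Here is the result; its proof occupies this section and \S\ref{subsec:finite}.

\begin{theor}\label{thm:equiv}
The following are equivalent:
\begin{enumerate}
\item There is a proper class of almost strongly compact cardinals.
\item Let $\C$ be any locally presentable exact category with a generator in which coproducts of deflations are deflations. Then for each set $\clS$ there is a set $\clS'$ such that ${}^{\perp_1}(\clS^{\perp_1})$ consists of the summands of $\clS'$-filtered objects.
\item For each set $\clS$ of objects of a Grothendieck category, ${}^{\perp_1}(\clS^{\perp_1})$ is deconstructible.
\item For each set $\clS$ of finite length objects of a locally finite Grothendieck category, ${}^{\perp_1}(\clS^{\perp_1})$ is deconstructible.
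\end{enumerate}
\end{theor}

Here \textbf{locally finite} means that the objects of finite length form a generating class. The condition on coproducts in (2) holds in each cocomplete abelian category, and it follows from (Ax1) by \cite[Lemma 1.4]{SS}.

Fix $\C$ and $\clS$ as in (2), with a generator $G$. For $Z\in\C$, let $\Cov(Z)$ be the set of those canonical morphisms $G^{(J)}\to Z$, with $J\subseteq\Hom_\C(G,Z)$, which are deflations. Let $\I$ be the set of kernels of members of $\Cov(S)$ for $S\in\clS$. Put $PZ=G^{(\Hom_\C(G,Z))}$, with the canonical morphism $\varepsilon_Z\colon PZ\to Z$. The first part of the next lemma is taken from the proof of \cite[Proposition 2.7]{SS}.

\begin{lemma}\label{lem:cov}
\begin{enumerate}
\item For each deflation $q\colon E\to Z$, some member of $\Cov(Z)$ factors through $q$. Hence $\varepsilon_Z$ is a deflation and $\I$ is homological.
\item A morphism $q\colon E\to Z$ is a deflation if and only if for each $x\colon G\to Z$ there is $c\in\Cov(G)$ such that $xc$ factors through $q$.
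\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $J$ be the set of morphisms $G\to Z$ which factor through $q$. The composite of a deflation $G^{(K)}\to E$ with $q$ factors through $G^{(J)}\to Z$, and this in turn factors through $\varepsilon_Z$. Both are thus deflations by the obscure axiom. By \cite[Proposition 2.12]{Bu}, it follows that each $\clS$-inflation is a pushout of a member of $\I$.

(2) If $q$ is a deflation, apply (1) to its pullback along $x$. Conversely, choose $c_x\in\Cov(G)$ for each $x$. The deflation $\varepsilon_Z\circ\coprod_xc_x$ factors through $q$, so $q$ is a deflation.
\end{proof}

Call an uncountable regular cardinal $\delta$ \textbf{suitable} if $\C$ is locally $\delta$-presentable, $|\Cov(G)|<\delta$, and the domains and codomains of all members of $\Cov(G)\cup\I$ are $\delta$-presentable. All sufficiently large regular cardinals are suitable. We prove the following precise form of (1)$\implies$(2), which also includes a case that needs no large cardinals.

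\begin{prop}\label{prop:positive}
Let $\delta$ be suitable. Assume that a $\delta$-strongly compact cardinal exists, or that products of deflations in $\C$ are deflations. Then there is a set $\clS'\supseteq\clS$ such that $\F$ consists of the summands of $\clS'$-filtered objects.
\end{prop}

Call $a\colon G\to N$ a \textbf{phantom} if it factors through each deflation onto $N$ with kernel in $\T$. In that case $fa$ is a phantom for each $f\colon N\to N'$. The large cardinal is used only in the next lemma.

\begin{lemma}\label{lem:phantom}
Under the assumptions of Proposition~\ref{prop:positive}, there is a set $\Phi$ of phantoms such that each morphism from $G$ to an object of $\F$ factors through a member of $\Phi$.
\end{lemma}

\begin{proof}
In the first case let $\kappa\ge\delta$ be regular and $\delta$-strongly compact, and in the second case let $\kappa=\delta$. Let $\Phi$ be a representative set of the phantoms with $\kappa$-presentable codomain.

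Consider $a\colon G\to M$ with $M\in\F$. Write $M=\colim_{i\in I}M_i$ as a $\kappa$-directed colimit of $\kappa$-presentable objects. After passing to a final segment of $I$, we may assume that $a$ is induced by compatible morphisms $a_i\colon G\to M_i$. Suppose that no $a_i$ is a phantom. Choose conflations
\[
0\to T_i\la E_i\overset{q_i}\la M_i\to0
\]
with $T_i\in\T$ such that $a_i$ does not factor through $q_i$. The sets $\{i\mid i\ge j\}$ generate a $\kappa$-complete filter on $I$. In the first case let $\fU$ be a $\delta$-complete ultrafilter extending it, and in the second case let $\fU$ be this filter itself. Put
\[
\textstyle q=\prod_\fU q_i\colon\prod_\fU E_i\la\prod_\fU M_i .
\]
Note that $\Hom_\C(B,-)$ commutes with $\prod_\fU$ for each $\delta$-presentable $B$. It follows that $\Ker q=\prod_\fU T_i$, and that this object is injective with respect to $\I$. So $\Ker q\in\T$.

We check that $q$ is a deflation, using Lemma~\ref{lem:cov}(2). Each $x\colon G\to\prod_\fU M_i$ is represented by a morphism $(x_i)\colon G\to\prod_{i\in J}M_i$ with $J\in\fU$. In the second case $\prod_{i\in J}q_i$ is a deflation, which gives the required $c$. In the first case choose $c_i\in\Cov(G)$ such that $x_ic_i$ factors through $q_i$. As $|\Cov(G)|<\delta$, the $c_i$ equal a single $c$ on a member of $\fU$. Then $xc$ factors through $q$.

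The morphisms $M_j\to\prod_{i\ge j}M_i$ induce $d\colon M\to\prod_\fU M_i$, and $da$ is represented by $(a_i)$. Since $M\in\F$, the morphism $d$ factors through $q$, and hence so does $da$. Therefore $a_i$ factors through $q_i$ for all $i$ in some member of $\fU$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:positive}]
Apply the functorial small object argument of length $\delta$ for the set $\I$ \cite[Theorem 2.1.14]{Ho} to $\varepsilon_M$. This gives a natural factorization
\[
PM\la QM\overset{\pi_M}\la M
\]
into a relative $\I$-cell complex and an $\I$-injective morphism. The functor $Q$ preserves $\delta$-directed colimits. Indeed, it is built from colimits, from $\Hom_\C(G,-)$, and from the sets of commutative squares with a given left side in $\I$, and all of these commute with $\delta$-directed colimits. The morphism $\pi_M$ is a deflation by the obscure axiom. Its kernel lies in $\T$, because $\Ker\pi_M\to0$ is a pullback of $\pi_M$.

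Let $\D\subseteq\C$ consist of those $M$ for which each morphism $G\to M$ factors through a member of $\Phi$. This is a small cone-injectivity class, so it is accessible and accessibly embedded \cite[4.16]{AR}. Let $\K$ be the category of pairs $(M,s)$, where $M\in\D$ and $s$ is a section of $\pi_M$. Its morphisms $f\colon(M,s)\to(M',s')$ are required to satisfy $Q(f)s=s'f$. Thus $\K$ is obtained from $\D$ by an inserter followed by an equifier of accessible functors. By \cite[2.72 and 2.76]{AR}, $\K$ and the forgetful functor $\K\to\C$ are accessible.

We claim that the objects in the image of this functor are exactly those of $\F$. If $M\in\F$, then $M\in\D$ by Lemma~\ref{lem:phantom}, and $\pi_M$ splits. Conversely, let $(M,s)\in\K$ and let $q\colon E\to M$ be a deflation with kernel in $\T$. All morphisms $G\to M$ are phantoms, so $\varepsilon_M$ factors through $q$. By Lemma~\ref{lem:basic}, so does $\pi_M$, and hence so does $\pi_Ms=1_M$. Thus $M\in\F$.

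Consequently there are a regular cardinal $\nu\ge\delta$ and a set $\clS_1\subseteq\F$ such that each $M\in\F$ is a $\nu$-directed colimit of objects of $\clS_1$. Each morphism $G\to M$ then factors through an object of $\clS_1$. So $\varepsilon_M$ factors through a morphism $P'\to M$, where $P'$ is a coproduct of objects of $\clS_1$, and $P'\to M$ is a deflation. By Lemma~\ref{lem:salce}, $M$ is a summand of an object filtered by $\clS'=\clS\cup\clS_1$. Conversely, all such summands lie in $\F$ by Lemma~\ref{lem:basic}(3), since $\clS'$ generates the same cotorsion pair as $\clS$.
\end{proof}

\section{Cotorsion pairs which detect large cardinals}
\label{sec:examples}

We use two results of \v{S}\v{t}ov\'\i\v{c}ek on a deconstructible class in a Grothendieck category. First, its closure under summands is deconstructible \cite[Proposition 2.9]{St1}. Second, for all sufficiently large regular $\kappa$, each morphism from a $\kappa$-presentable object to a member of the class factors through a $\kappa$-presentable member \cite[Corollary 2.7]{St1}. The second result gives the following test.

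\begin{lemma}\label{lem:test}
Let $\Psi\colon\B\to\G$ be a functor between Grothendieck categories which preserves directed colimits. Let $\F\subseteq\G$ be deconstructible and closed under summands, and let $Y\in\B$ with $\Psi Y\notin\F$. Suppose that $\Psi(Y^I/\fU)\in\F$ for each filter $\fU$ which lies in no $\delta$-complete ultrafilter. Then a $\delta$-strongly compact cardinal exists.
\end{lemma}

\begin{proof}
Take $\kappa$ as above, so large that $\Psi Y$ is $\kappa$-presentable. If $\kappa$ is not $\delta$-strongly compact, there is a $\kappa$-complete filter $\fU$ for which
\[
\Psi(Y^I/\fU)=\colim_{J\in\fU}\Psi(Y^J)
\]
lies in $\F$. The diagonal morphism from $\Psi Y$ to this object factors as $ba$ through a $\kappa$-presentable $F\in\F$. The colimit is $\kappa$-directed, so $b$ lifts to some $b'\colon F\to\Psi(Y^J)$. After shrinking $J$, the composite $b'a$ is the diagonal. Composing with a projection $\Psi(Y^J)\to\Psi Y$, we see that $\Psi Y$ is a summand of $F$. This is a contradiction.
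\end{proof}

\subsection{Locally finite categories}
\label{subsec:finite}

Fix an infinite cardinal $\mu$. Let $k=\mathbb{F}_2$ and let $D$ be a vector space over $k$ with basis $(e_\alpha)_{\alpha<\mu}$. Consider the quiver with one sink $*$ and, for each subspace $U\subseteq D$, a vertex $U$ and an arrow $U\to*$. Let $\B$ be the category of all its $k$-linear representations. As for any quiver, $\Ext^2_\B=0$. Define $Y\in\B$ by $Y_*=D$ and $Y_U=U$, with the inclusions as arrows.

Let $\G$ be the category of triples $(N,V,u)$, where $N\in\B$, $V$ is a vector space and $u\colon N\to Y\otimes_kV$ is a morphism in $\B$. Morphisms are the pairs $(f,g)$ with $u'f=(1\otimes g)u$. Kernels and colimits are computed componentwise, and each object is the directed union of its subobjects of finite total dimension. Hence $\G$ is a locally finite Grothendieck category. Put $\Psi M=(M,0,0)$ for $M\in\B$.

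\begin{lemma}\label{lem:comma}
We have $\Ext^1_\G(\Psi M,(N,V,u))=0$ if and only if
\[
\Ext^1_\B(M,\Ker u)=0\qquad\text{and}\qquad\Hom_\B(M,\Coker u)=0.
\]
\end{lemma}

\begin{proof}
An extension in $\G$ amounts to an exact sequence $0\to N\to E\to M\to0$ in $\B$ together with a morphism $w\colon E\to Y\otimes V$ extending $u$. It splits if and only if $\Ker w\to M$ has a section. Let $\bar w\colon M\to\Coker u$ be the morphism induced by $w$.

If the two groups vanish, then $\bar w=0$. So $0\to\Ker u\to\Ker w\to M\to0$ is exact, and it splits.

Conversely, suppose that all the extensions in $\G$ split. Given an exact sequence $0\to\Ker u\to E_0\to M\to0$, let $E$ be the pushout of $N\leftarrow\Ker u\to E_0$, and let $w$ be $u$ on $N$ and zero on $E_0$. Then $\Ker w=E_0$, so the sequence splits. Given $g\colon M\to\Coker u$, pull back $Y\otimes V\to\Coker u$ along $g$ to get an extension of $M$ by $\Img u$. Since $\Ext^2_\B=0$, it is induced by an extension $E$ of $M$ by $N$. The resulting $w\colon E\to Y\otimes V$ has $\bar w=g$, and the splitting forces $g=0$.
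\end{proof}

Let $\clS$ be a representative set of the objects $\Psi N$, where $N$ has finite total dimension and $\Hom_\B(N,Y)=0$.

\begin{lemma}\label{lem:identify}
For any $M\in\B$, we have $\Psi M\in\F$ if and only if $\Hom_\B(M,Y)=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:comma}, $\Ext^1_\G(\Psi M,(0,k,0))=0$ if and only if $\Hom_\B(M,Y)=0$. Thus $(0,k,0)\in\T$, and the condition is necessary. For sufficiency, let $(N,V,u)\in\T$ and put $K=\Ker u$ and $C=\Coker u$. It is enough to prove that $K$ is injective and that $C$ is a direct sum of copies of $Y$.

The simple representation $S_U$ at a source $U$ satisfies $\Hom_\B(S_U,Y)=0$. Hence $\Ext^1_\B(S_U,K)=0$ and $\Hom_\B(S_U,C)=0$. The simple representation at $*$ is projective, and each representation is an extension of two semisimple ones. So $K$ is injective. Moreover, all maps $C_U\to C_*$ are injective. Writing $C_*=(D\otimes V)/L$, we can therefore identify $C_U$ with the image of $U\otimes V$ in $C_*$.

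Let $D=U\oplus U'$, and let $N'$ be the representation with $k$ at $U$, $U'$ and $*$, identity maps between these, and zero elsewhere. Then $\Hom_\B(N',Y)=U\cap U'=0$, whence $C_U\cap C_{U'}=\Hom_\B(N',C)=0$. It follows that both components of any element of $L$ in $(U\otimes V)\oplus(U'\otimes V)$ lie in $L$. So $L$ is stable under $e\otimes1$ for each idempotent operator $e$ on $D$.

A rank one operator $\varphi(-)d$ is idempotent if $\varphi(d)=1$. Otherwise it is the difference of the idempotents $(\varphi+\psi)(-)d$ and $\psi(-)d$, where $\psi(d)=1$. Hence $d\otimes(\varphi\otimes1)(l)\in L$ for all $d\in D$, $\varphi\in D^*$ and $l\in L$. This shows that $L=D\otimes V'$ for $V'=\sum_\varphi(\varphi\otimes1)(L)$. Thus $C\cong Y\otimes V/V'$.
\end{proof}

\begin{lemma}\label{lem:slender}
If $\Hom_\B(Y^I/\fU,Y)\neq0$, then $\fU$ extends to a $\mu^+$-complete ultrafilter.
\end{lemma}

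\begin{proof}
At the sink, a non-zero morphism gives a non-zero linear map $h\colon D^I\to D$. This map factors through $D^I/\fU$ and satisfies $h(U^I)\subseteq U$ for all $U$. Taking $U=\Ker\varphi$ for $0\ne\varphi\in D^*$, we get $\varphi h=m_\varphi\varphi^I$ for a functional $m_\varphi$ on $k^I$. Two distinct non-zero functionals $\varphi,\psi$ are linearly independent, so $(\varphi^I,\psi^I)$ maps onto $k^I\times k^I$. The equality
\[
m_{\varphi+\psi}(\varphi^I+\psi^I)=m_\varphi\varphi^I+m_\psi\psi^I
\]
therefore gives $m_\varphi=m_{\varphi+\psi}=m_\psi$. Call the common value $m$. It is non-zero and factors through $k^I/\fU$.

Let $(I_\alpha)_{\alpha<\mu}$ be a partition of $I$. For $f\in k^I$, define $y\in D^I$ by $y(i)=f(i)e_\alpha$ when $i\in I_\alpha$. The $\alpha$-th coordinate of $h(y)$ is $m(f|_{I_\alpha})$, and the sum of all its coordinates is $m(f)$. Thus for each $f$, only finitely many $m(f|_{I_\alpha})$ are non-zero, and they add up to $m(f)$. The restrictions $f|_{I_\alpha}$ can be chosen independently, so $m(k^{I_\alpha})=0$ for all but finitely many $\alpha$. If $Z$ is the union of these parts, then $m(k^Z)=0$. Now apply Lemma~\ref{lem:ultra} to $m$.
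\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Proposition~\ref{prop:positive} gives (1)$\implies$(2). The implication (2)$\implies$(3) follows from \cite[Proposition 2.9]{St1}, and (3)$\implies$(4) is trivial. Assume (4), and apply it to the category $\G$ and the set $\clS$ just constructed. By Lemmas~\ref{lem:identify} and~\ref{lem:slender}, the hypotheses of Lemma~\ref{lem:test} hold with $\delta=\mu^+$. So a $\mu^+$-strongly compact cardinal exists. As $\mu$ was arbitrary, (1) follows.
\end{proof}

\subsection{Quasi-coherent sheaves on a smooth threefold}

The main applications in~\cite{SS} concern quasi-coherent sheaves, and the same phenomenon occurs there. Put $A=\bbC[s,t]$ and $R=A[x]$. Let $\bbX$ be the blow-up of $\Spec R$ along the line $t=x=0$, and let $\pi\colon\bbX\to\Spec A$ be the projection.

\begin{theor}\label{thm:sheaves}
Let $\clS\subseteq\Qco\bbX$ consist of $\pi^*(A/sA)$ and the sheaves $\pi^*(A[s^{-1}]/J)$, where $J$ runs over the ideals of $A[s^{-1}]$. Then ${}^{\perp_1}(\clS^{\perp_1})$ is deconstructible if and only if there is an $\aleph_1$-strongly compact cardinal.
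\end{theor}

Put $Y=A[t^{-1}]/A$. This module is $t$-divisible, and it is free over $\bbC[s]$. The role of Lemma~\ref{lem:slender} is taken by the following lemma, whose proof is a diagonal argument of the kind used by Chase~\cite{Ch}.

\begin{lemma}\label{lem:chase}
Let $L$ be an $A$-module such that $s$ acts injectively on $L$, $\bigcap_ns^nL=0$ and $L[t^{-1}]=0$. If $\Hom_A(Y^I/\fU,L)\ne0$, then $\fU$ extends to an $\aleph_1$-complete ultrafilter.
\end{lemma}

\begin{proof}
Let $h\colon Y^I\to L$ be $A$-linear, let $(I_n)_{n<\omega}$ be a partition of $I$, and put $Z_n=\bigcup_{j\ge n}I_j$. By Lemma~\ref{lem:ultra}, it suffices to show that $h(Y^{Z_n})=0$ for some $n$. Suppose not. Since $Y^{Z_n}$ is $t$-divisible and $s$ acts injectively on $L$, we have $t^ns^mh(Y^{Z_n})\neq0$ for all $m$ and $n$. Starting with $m_0=0$, we can therefore choose successively $y_n\in Y^{Z_n}$ and $m_{n+1}>m_n$ such that
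\[
z_n=t^nh\Big(\sum_{j\le n}s^{m_j}y_j\Big)\ne0\qquad\text{and}\qquad z_n\notin s^{m_{n+1}}L .
\]
The sum $y=\sum_js^{m_j}y_j$ is finite in each coordinate, so it defines an element of $Y^I$. Its tail after the $n$-th term is divisible by $s^{m_{n+1}}$. Hence $t^nh(y)\equiv z_n$ modulo $s^{m_{n+1}}L$, and $t^nh(y)\neq0$ for all $n$. This contradicts $L[t^{-1}]=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sheaves}]
Suppose that an $\aleph_1$-strongly compact cardinal exists. Take for $G$ the coproduct of a representative set of coherent sheaves, of which there are $2^{\aleph_0}$. The set $\Cov(G)$ has cardinality below $\beth_\omega$, and so do the modules of sections of all sheaves occurring in $\Cov(G)\cup\I$. Thus $\delta=\beth_\omega^+$ is suitable. The completeness of a non-principal $\aleph_1$-complete ultrafilter is a measurable cardinal, hence inaccessible \cite[Chapter 10]{Je}. So each $\aleph_1$-complete ultrafilter is $\delta$-complete, and our cardinal is $\delta$-strongly compact. Now $\F$ is deconstructible by Proposition~\ref{prop:positive} and \cite[Proposition 2.9]{St1}.

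For the converse we verify the hypotheses of Lemma~\ref{lem:test} for $\Psi=\pi^*$ and $\delta=\aleph_1$. The morphism $\pi$ is flat, being a base change of the dominant morphism from the blown-up plane to $\Spec\bbC[t]$. Hence $\pi^*$ is exact, and its right adjoint $H^0(\bbX,-)$ preserves injectives. Write $H^iT=H^i(\bbX,T)$. For each $A$-module $N$ and $T\in\Qco\bbX$, the Grothendieck spectral sequence gives an exact sequence
\begin{multline}\tag{$*$}
0\to\Ext^1_A(N,H^0T)\la\Ext^1_\bbX(\pi^*N,T)\\
\la\Hom_A(N,H^1T)\la\Ext^2_A(N,H^0T).
\end{multline}

We first show that $\pi^*Y\notin\F$. Let $j\colon W\to\bbX$ be the inclusion of the complement of the exceptional divisor, and put $T_0=j_*\OO_W/\OO_\bbX$. The morphism $j$ is affine, and $W$ is the complement of the line in $\Spec R$. The standard covers of $\bbX$ and $W$ by two affine open sets give $H^0\OO_\bbX=R=H^0(W,\OO_W)$ and $H^i\OO_\bbX=0$ for $i>0$. Therefore $H^0T_0=0$ and
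\[
H^1T_0\cong H^1(W,\OO_W)=R[t^{-1},x^{-1}]\big/\big(R[t^{-1}]+R[x^{-1}]\big)\cong\bigoplus_{n\ge1}Yx^{-n}.
\]
By $(*)$, we have $\Ext^1_\bbX(\pi^*N,T_0)\cong\Hom_A(N,Y^{(\omega)})$. Since $Y$ is free over $\bbC[s]$, this group vanishes for $N=A/sA$ and for all $A[s^{-1}]$-modules $N$. So $T_0\in\T$. The group does not vanish for $N=Y$, so $\pi^*Y\notin\F$.

Now let $\fU$ be a filter which lies in no $\aleph_1$-complete ultrafilter, and put $M=Y^I/\fU$. We must show that $\pi^*M\in\F$. By $(*)$, it suffices to prove that $\Hom_A(M,H^1T)=0$ and $\Ext^1_A(M,H^0T)=0$ for each $T\in\T$.

Put $L=H^1T$. The open subset of $\bbX$ where $t\neq0$ is isomorphic to $\Spec R[t^{-1}]$, so $L[t^{-1}]=0$. The modules $A/sA$ and $A[s^{-1}]$ have projective dimension one, so $(*)$ gives
\[
\Hom_A(A/sA,L)=0=\Hom_A(A[s^{-1}],L).
\]
By the first equality, $s$ acts injectively on $L$. It then acts bijectively on $\bigcap_ns^nL$, which is zero by the second equality. Lemma~\ref{lem:chase} yields $\Hom_A(M,L)=0$.

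Put $K=H^0T$. By $(*)$, the functor $\Ext^1_A(-,K)$ vanishes on $A/sA$ and on all cyclic $A[s^{-1}]$-modules. The module $M[s^{-1}]$ is filtered by the latter, so $\Ext^1_A(M[s^{-1}],K)=0$ by Lemma~\ref{lem:basic}(3). Each module $N$ over $A/sA=\bbC[t]$ has a free resolution of length one over this ring. Both $\Ext^1_A(-,K)$ and $\Ext^2_A(-,K)$ vanish on free $A/sA$-modules, whence $\Ext^2_A(N,K)=0$. Now $s$ acts injectively on $M$, and $M[s^{-1}]/M$ is filtered by $A/sA$-modules. Applying Lemma~\ref{lem:basic}(3) to a cosyzygy of $K$, we get $\Ext^2_A(M[s^{-1}]/M,K)=0$. The exact sequence
\[
\Ext^1_A(M[s^{-1}],K)\la\Ext^1_A(M,K)\la\Ext^2_A(M[s^{-1}]/M,K)
\]
shows that $\Ext^1_A(M,K)=0$. Thus $\pi^*M\in\F$, and Lemma~\ref{lem:test} completes the proof.
\end{proof}

\end{document}
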